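# The Chow ring of the finite general linear groups by stratification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Guillot's theorem that the mod $l$ Chow ring of $BGL(n,\mathbb F_q)$ is polynomial on Chern classes. It rests on sorting the vectors of $\mathbb C^m$ by their number of zero coordinates. We also reprove his results on cobordism, and extend the Chow ring computation to $l=2$.

## 1. Introduction

**1.1.** By approximating the classifying space of a finite group $G$ with smooth complex varieties, Totaro [To] defined a Chow ring $CH^*(BG)$. He showed that its cycle map factors through cobordism:
$$CH^*(BG)/l\longrightarrow MU^*(BG)\hat\otimes_{MU^*}\mathbb F_l\longrightarrow H^*(BG,\mathbb F_l).$$

A model case is $G=GL(n,\mathbb F_q)$, with $l$ an odd prime not dividing $q$. Quillen [Qu] found the cohomology to be a polynomial algebra tensored with an exterior algebra. Guillot [Gu] proved that the Chow ring is the polynomial factor:
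$$CH^*(BG)/l=\mathbb F_l[c_r,c_{2r},\dots,c_{mr}].$$
Here $r$ is the order of $q$ modulo $l$, $m=[n/r]$, and the $c_i$ are the Chern classes of the Brauer lift.

**1.2.** Our main purpose is a simpler proof of this formula (theorem 3.4). Sections 2 and 3 contain the whole of it. It uses only the formal properties of equivariant Chow groups and the Chow rings of abelian groups.

The last two sections are supplements, on which that proof does not depend. Section 4 recovers the other theorems of [Gu]: the cobordism of Chevalley groups, and the comparison with the Chow ring. Section 5 treats $l=2$, $q\equiv3\bmod 4$, a case for which we know of no earlier proof.

**1.3.** The difficulty lies in controlling the Chow rings of wreath products. Guillot does this with Totaro's analysis of cycles on cyclic products of varieties [To, §§7–9], together with the cycle map and Künneth formulae. Brokemper [Br] obtains a finer, integral answer. He computes in characteristic $p$ by Lang's theorem, and returns to $\mathbb C$ by specialization and an étale version of the same analysis. We replace all of this by one induction, given in 2.4. The statement proved there is a Chow ring analogue of Quillen's detection theorem and is close to what [To] and [Gu] obtain; our contribution is its proof.

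The tools have a history. Stratifying a representation is the method of Vezzosi [Ve] and Molina–Vistoli [MV], and Vistoli [Vi] applies it to a cyclic extension of a torus. Tezuka and Yagita [TY] apply it to $GL(n,\mathbb F_q)$ itself, but over $\overline{\mathbb F}_p$. Cancelling an Euler class by means of a central subgroup goes back to Duflot [Du] and Atiyah–Bott [AB]. Bogomolov and Böhning [BB] use an induction over products of wreath products in stable cohomology. The deduction in section 3 is Quillen's, as adapted in [Gu].

In section 4, the comparison of two torus actions and the descent by free modules follow Brokemper's argument for Chow rings in characteristic $p$ [Br, proposition 1.1]. They replace Guillot's use of Morava K-theory through [Ta] and [RWY].

**1.4.** *Notations & Conventions.* Fix distinct primes $p$ and $l$, a power $q$ of $p$, and $k=\mathbb F_q$. Let $r$ be the order of $q$ modulo $l$. Varieties are complex and quasi-projective, and $\mu_a\subset\mathbb C^\times$ is the group of $a$-th roots of unity. We write $A^*_H(X)=CH^*_H(X)/l$ and $A^*(H)=CH^*(BH)/l$. "Elementary abelian" always refers to the prime $l$.

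A group is *of wreath type* if it is a finite product of groups $\mu_a\wr S_m=\mu_a^m\rtimes S_m$, with varying $a\ge1$ and $m\ge0$. Taking $a=1$ gives the symmetric groups.

## 2. Preliminaries on Chow rings

**2.1.** Let a finite group $H$ act on a smooth variety $X$. We use the following standard facts ([To], [EG]; see also [Vi, §4]).

(a) If $V$ is a representation, then $A^*_H(V)=A^*(H)$.

(b) Restriction to an invariant open subset is onto. If $\iota:Y\to X$ is a smooth closed invariant subvariety of codimension $j$, with normal bundle $\nu$, then $\iota^*\iota_*y=c_j(\nu)y$ and there is an exact sequence
$$A^{*-j}_H(Y)\xrightarrow{\iota_*}A^*_H(X)\to A^*_H(X-Y)\to0.$$

(c) For a subgroup $L$ and an $L$-variety $Y$, we have $A^*_H(H\times_LY)=A^*_L(Y)$. If a normal subgroup $D$ acts freely on $X$, then $A^*_H(X)=A^*_{H/D}(X/D)$.

(d) Inner automorphisms act trivially on $A^*(H)$. Transfers satisfy the projection and double coset formulae, and $\mathrm{tr}\circ\mathrm{res}$ is multiplication by the index. So restriction to a subgroup of index prime to $l$ is injective.

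(e) For $H$ abelian, $c_1$ identifies $CH^*(BH)$ with the symmetric algebra on the character group. For $E$ elementary abelian, $A^*(E)$ is thus a polynomial ring, in which each nontrivial character has $c_1\neq0$. It injects into $H^*(BE,\mathbb F_l)$.

**2.2.** *Undetected classes.* Call $x\in A^*(H)$ *undetected* if it restricts to zero on every elementary abelian subgroup. Such classes form an ideal, and pull back to undetected classes along any homomorphism.

**Lemma.** *Let $W$ be a representation of $H$ of dimension $j$. If $j>0$, assume that a central element $z$ of order $l$ acts on $W$ by a scalar other than $1$. If $c_j(W)y$ is undetected, then so is $y$.*

*Proof.* We may assume $j>0$. If $E$ is elementary abelian, so is $E'=\langle E,z\rangle$. On $E'$ the representation $W$ is a sum of nontrivial characters, so $c_j(W)$ is nonzero in the domain $A^*(E')$. Hence $y$ vanishes on $E'$, and therefore on $E$. ∎

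**2.3.** *Strata.* Let $Q$ be a finite group. Let $H=Q\times(\mu_a\wr S_m)$ act on $V=\mathbb C^m$ by monomial matrices, with $Q$ acting trivially. Let $V_j$ be the set of vectors with exactly $j$ zero coordinates. It is smooth of codimension $j$. It contains $v_j=(0,\dots,0,1,\dots,1)$, whose stabilizer is
$$H_j=Q\times(\mu_a\wr S_j)\times S_{m-j}.$$

**Lemma.** *Restriction to $v_j$ is an isomorphism $A^*_H(V_j)\to A^*(H_j)$.*

*Proof.* Put $Y=\{0\}^j\times(\mathbb C^\times)^{m-j}$ and $L=\mu_a^{m-j}\rtimes H_j$, so that $V_j=H\times_LY$. The group $\mu_a^{m-j}$ acts freely on $Y$, and raising the coordinates to the $a$-th power identifies the quotient with $Y$. By (c), $A^*_H(V_j)=A^*_{H_j}(Y)$.

Now $Y$ is open in the permutation representation $\mathbb C^{m-j}$ of $H_j$. So $A^*(H_j)\to A^*_{H_j}(Y)$ is onto, by (a) and (b). Restriction to the fixed point $v_j$ is a left inverse of this map, so both maps are isomorphisms. ∎

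**2.4.** *Detection.* The next result is the heart of the paper.

**Proposition.** *If $H$ is of wreath type, every undetected class $x\in A^d(H)$ is zero.*

*Proof.* We use induction on $|H|+d$, the cases $H=1$ and $d<0$ being trivial. Write $H=Q\times(\mu_a\wr S_m)$, with $Q$ of wreath type and the second factor nontrivial.

Suppose first that $l\nmid a$. The usual embedding of $\mu_l\wr S_{[m/l]}$ in $S_m$ has index prime to $l$. Hence so has the subgroup $Q\times(\mu_l\wr S_{[m/l]})$ of $H$. If this subgroup is proper, we conclude by induction and (d). Otherwise it is a description of $H$ with $a=l$. So we may assume that $l\mid a$.

View $x$ in $A^d_H(V)$, and let $U_j=V_0\cup\dots\cup V_j$. This is an open subset of $V$ in which $V_j$ is closed. Starting from $U_{-1}=\emptyset$, we show that $x$ vanishes on each $U_j$.

Suppose that $x$ vanishes on $U_{j-1}$. By (b), $x|_{U_j}=\iota_*y$ for some $y\in A^{d-j}_H(V_j)=A^{d-j}(H_j)$. The normal space of $V_j$ at $v_j$ is $\mathbb C^j$, the span of the first $j$ coordinates. Restricting to $v_j$ therefore gives
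$$x|_{H_j}=c_j(\mathbb C^j)\,y .$$
The left side is undetected. For $j>0$, the scalar subgroup $\mu_l\subset\mu_a\wr S_j$ is central in $H_j$ and acts faithfully on $\mathbb C^j$. So $y$ is undetected, by 2.2.

The group $H_j$ is of wreath type. If $j=0$ it is smaller than $H$. If $j>0$ it is no larger, and $y$ has degree less than $d$. In both cases $y=0$ by induction, so $x$ vanishes on $U_j$. Since $U_m=V$, we get $x=0$. ∎

## 3. The Chow ring of the general linear group

**3.1.** Let $G=GL(n,k)$ and $K=\mathbb F_{q^r}$, and write $n=rm+e$ with $0\le e<r$. Put $C=K^\times$ and $\pi=\mathrm{Gal}(K/k)$. Identifying $k^n$ with $K^m\oplus k^e$ embeds $(C\rtimes\pi)\wr S_m$ in $G$.

For now we assume that $l$ is odd, or that $l=2$ and $q\equiv1\bmod4$. This is needed only for the first assertion of the next lemma.

**3.2. Lemma.** *The group $G$ has no nonzero undetected class. Consequently $A^*(G)\to A^*(C^m)$ is injective.*

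*Proof.* Let $v$ be the $l$-adic valuation. We have $v(q^i-1)=0$ unless $r\mid i$, and our assumption gives $v(q^{ri}-1)=v(q^r-1)+v(i)$. Hence
$$v(|G|)=\sum_{i=1}^nv(q^i-1)=m\,v(q^r-1)+v(m!).$$
So $C\wr S_m$ has index prime to $l$ in $G$. It is of wreath type, and the first assertion follows from 2.4 and (d).

For the second, it suffices to conjugate every elementary abelian subgroup $E$ into $C^m$. By Maschke's theorem, $k^n$ is a sum of simple $kE$-modules. Each nontrivial one is a copy of $K$, on which $E$ acts through a homomorphism to $C$. If there are $s$ of these, then $s\le m$, and the trivial summands add up to $K^{m-s}\oplus k^e$. This gives the required change of basis. ∎

**3.3.** *The Brauer lift.* Choose an embedding $\beta:\bar k^\times\to\mathbb C^\times$. For $g\in G$, let $\rho(g)$ be the sum of $\beta(\lambda)$ over the eigenvalues $\lambda$ of $g$, with multiplicity. Then $\rho$ is a virtual character [Se, §18.4], and we put $c_i=c_i(\rho)$.

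Let $\theta_i$ be the character of $C^m$ given by $\beta$ on the $i$-th factor, and put $\eta_i=c_1(\theta_i)$. Thus $A^*(C^m)=\mathbb F_l[\eta_1,\dots,\eta_m]$. Let $\sigma_i$ be the $i$-th elementary symmetric function of $\eta_1^r,\dots,\eta_m^r$.

**Lemma.** *For $1\le i\le m$, the class $c_{ir}$ restricts to $\pm\sigma_i$ in $A^*(C^m)$.*

*Proof.* Multiplication by $c\in C$ on $K$ has eigenvalues $c,c^q,\dots,c^{q^{r-1}}$. So $\rho$ restricts to $e+\sum_{i}\sum_{s=0}^{r-1}\theta_i^{q^s}$. The $q^s$ run through the $r$-th roots of unity in $\mathbb F_l$, so the total Chern class is
$$\prod_{i=1}^m\prod_{s=0}^{r-1}(1+q^s\eta_i)=\prod_{i=1}^m\bigl(1-(-\eta_i)^r\bigr).\qquad∎$$

**3.4.** *Main result.*

**Theorem.** *With $m=[n/r]$, we have*
$$CH^*(BGL(n,k))/l=\mathbb F_l[c_r,c_{2r},\dots,c_{mr}].$$

*Proof.* By 3.2 and (d), $A^*(G)$ injects into the invariants of $\pi\wr S_m$ in $\mathbb F_l[\eta_1,\dots,\eta_m]$. The Frobenius of the $i$-th factor multiplies $\eta_i$ by $q$, which has order $r$, and $S_m$ permutes the variables. So the invariants form the polynomial ring $\mathbb F_l[\sigma_1,\dots,\sigma_m]$. By 3.3, the classes $c_{ir}$ map to its generators. ∎

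**Corollary.** *If $l^b$ divides $q-1$, with $b\ge1$, then $CH^*(BGL(n,k))/l^b=\mathbb Z/l^b[c_1,\dots,c_n]$.*

*Proof.* The $c_i$ generate modulo $l$, hence modulo $l^b$. They restrict to the elementary symmetric functions in $CH^*(BC^n)/l^b=\mathbb Z/l^b[\eta_1,\dots,\eta_n]$, which are algebraically independent. ∎

## 4. Cobordism of Chevalley groups

**4.1.** Let $\mathbf G$ be a split connected reductive group scheme over $\mathbb Z$. In this section $\Gamma=\mathbf G(k)$ and $G=\mathbf G(\mathbb C)$, and $T\subset B$ are a maximal torus and a Borel subgroup of $G$. Assume that $H^*(G,\mathbb Z)$ has no $l$-torsion. Write $u:BT\to BG$ for the natural map, and denote $l$-completion of spaces by a hat. We quote three classical results.

* **Borel** [Bo]. The ring $H^*(BG,\mathbb Z_{(l)})$ is polynomial on classes $s_1,\dots,s_n$ of degrees $2d_i$, and $H^*(G,\mathbb F_l)$ is exterior on their suspensions $x_i$. The map $H^*(BT,\mathbb Z_{(l)})\to H^*(G/T,\mathbb Z_{(l)})$ is onto, so $u^*$ is injective modulo $l$.
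* **Landweber** [La]. For a finite subgroup $F$ of a torus $T'$, the map $MU^*(BT')\to MU^*(BF)$ is onto.
* **Friedlander** [Fr, 8.8 and 12.2], [FM, 1.4]. The Frobenius induces a self-map $\psi$ of $\widehat{BG}$ with $\psi\hat u\simeq\hat u\circ[q]$, where $[q]$ is induced by $t\mapsto t^q$. There is a mod $l$ homology equivalence $B\Gamma\to X$, where $X$ is the homotopy pullback of the diagonal $\Delta$ along $(1,\psi):\widehat{BG}\to\widehat{BG}\times\widehat{BG}$.

The projection $f:X\to\widehat{BG}$ has fibre $\Omega\widehat{BG}$ and satisfies $\psi f\simeq f$. Since $u^*$ is injective, $\psi^*s_i=q^{d_i}s_i$ modulo $l$.

Let $h^*$ be $l$-completed complex cobordism. It takes mod $l$ homology equivalences to isomorphisms, and Landweber's result holds for it too. The Atiyah–Hirzebruch spectral sequences of $BG$, $BT$ and $G/T$ collapse. Therefore $h^*(BG)=h^*[[\tilde s_1,\dots,\tilde s_n]]$ for reduced lifts $\tilde s_i$ of the $s_i$. Also $h^*(G/T)$ has a finite $h^*$-basis which lifts to $h^*(BT)$.

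**4.2.** *A twisted action.* Let $T$ act on $G$ by $t\cdot g=tgt^{-q}$, and write $h^*_T$ for the cohomology of Borel constructions.

**Lemma.** *The map $h^*(BT)\to h^*_T(G)$ is onto.*

*Proof.* The action is the restriction, along $t\mapsto(t,t^q)$, of the two-sided action of $T\times T$. We claim that $h^*_{T\times T}(G)\to h^*_T(G)$ is onto.

Each Bruhat cell $BwB$ retracts equivariantly onto $wT$. This is an orbit of $T\times T$ whose stabilizer $T_w$ is a torus. The endomorphism $t\mapsto(w^{-1}tw)t^{-q}$ of $T$ is an isogeny, because $q$ is not an eigenvalue of an automorphism of finite order. So $wT$ is also an orbit of $T$, with finite stabilizer $F_w\subset T_w$. On this cell our map is $h^*(BT_w)\to h^*(BF_w)$, which is onto.

Now add the cells one at a time, in order of decreasing dimension, and compare the Gysin sequences. Those for $T\times T$ are short exact, since all their terms lie in even degrees. A diagram chase gives surjectivity at each step, proving the claim.

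Finally, the Borel construction for $T\times T$ is a $G/T$-bundle over $BT$. By Leray–Hirsch, $h^*(BT\times BT)$ maps onto its cohomology. The resulting surjection onto $h^*_T(G)$ factors through $h^*(BT)$. ∎

**4.3. Proposition.** *The map $f^*:h^*(BG)\to h^*(X)=h^*(B\Gamma)$ is onto.*

*Proof.* Let $X'$ be the homotopy pullback of $f$ along $\hat u$. It is the pullback of $\Delta$ along $(\hat u,\hat u\circ[q])$. The same pullback without completions is the Borel construction $Y$ of the action in 4.2.

We get a map $Y\to X'$ over $BT\to\widehat{BT}$. It is a mod $l$ homology equivalence on the fibres and on the simply connected bases, hence on the total spaces. By 4.2, $h^*(\widehat{BT})\to h^*(X')$ is onto.

Choose classes $b_j\in h^*(\widehat{BT})$ restricting to a basis of $h^*(G/T)$. Leray–Hirsch, applied to $\hat u$ and to its pullback $X'\to X$, writes this surjection as
$$\bigoplus_jh^*(\widehat{BG})\,b_j\longrightarrow\bigoplus_jh^*(X)\,b_j .$$
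This is a direct sum of copies of $f^*$. ∎

**4.4.** By definition, $MU^*(B\Gamma)\hat\otimes_{MU^*}\mathbb F_l$ is the degreewise inverse limit over the finite skeleta $B\Gamma^j$ of
$$R_j=\mathrm{im}\bigl(MU^*(B\Gamma)\to MU^*(B\Gamma^j)\bigr)\otimes_{MU^*}\mathbb F_l .$$
As $B\Gamma$ is rationally acyclic, the image of $\widetilde{MU}{}^*(B\Gamma^{j+1})$ in $\widetilde{MU}{}^*(B\Gamma^j)$ is finite in each degree. So the tower is Mittag-Leffler, and passing from $MU^*$ to $h^*$ just tensors the images with $\mathbb Z_l$. This leaves $R_j$ unchanged.

**Theorem.** *We have $MU^*(B\Gamma)\hat\otimes_{MU^*}\mathbb F_l=\mathbb F_l[s_i: r\mid d_i]$, and this ring injects into $H^*(B\Gamma,\mathbb F_l)$.*

*Proof.* Put $P=\mathbb F_l[s_i:r\mid d_i]$. By 4.3, $h^*[[\tilde s_1,\dots,\tilde s_n]]$ maps onto $R_j$. The $\tilde s_i$ are nilpotent on the finite complex $B\Gamma^j$. So this map kills every series with coefficients in $\ker(h^*\to\mathbb F_l)$, and it factors through $H^*(BG,\mathbb F_l)$.

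Since $\psi f\simeq f$, it also kills $(q^{d_i}-1)s_i$, hence each $s_i$ with $r\nmid d_i$. Thus $P$ maps onto every $R_j$. Being finite in each degree, $P$ maps onto their limit.

It remains to see that $f^*:P\to H^*(X,\mathbb F_l)$ is injective. In the fibration $\Delta$, the class $x_i$ transgresses to $\pm(s_i\otimes1-1\otimes s_i)$. In the Serre spectral sequence of $f$, it therefore transgresses to $\pm(1-q^{d_i})s_i$. This determines all the differentials on $E_2=\bigotimes_i\bigl(\mathbb F_l[s_i]\otimes\Lambda(x_i)\bigr)$, and gives $E_\infty=P\otimes\Lambda(x_i:r\mid d_i)$. So $P$ injects. ∎

For $r=1$ the answer is all of $H^*(BG,\mathbb F_l)$. By the collapse noted in 4.1, this is also $MU^*(BG)\hat\otimes_{MU^*}\mathbb F_l$.

**4.5.** *Conclusion.* We return to the general linear group, under the assumption of 3.1.

**Theorem.** *The map $CH^*(BGL(n,k))/l\to MU^*(BGL(n,k))\hat\otimes_{MU^*}\mathbb F_l$ is an isomorphism.*

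*Proof.* A class in the kernel vanishes in cohomology. It is then undetected by (e), and zero by 3.2. By 3.4, and by 4.4 with $d_i=i$, the two sides have the same finite dimension in corresponding degrees. ∎

## 5. A word on the prime 2

**5.1.** Let $l=2$ and $q\equiv3\bmod4$. We shall prove that 3.2 still holds. Put $\Gamma_m=GL(2m,k)$ and $D=\mathbb F_{q^2}^\times$. Let $N=D\rtimes S_2\subset\Gamma_1$, where $S_2$ is the Galois group. Let $\theta=\beta|_D$. Then $N$ acts on $\mathbb C^2$, with $D$ acting by $\theta\oplus\theta^q$ and $S_2$ exchanging the coordinates.

For a character $\chi$ of a group $F$, write $\chi\wr S_j$ for the monomial representation of $F\wr S_j$ on $\mathbb C^j$. Put
$$e_i=c_{2i}\bigl((\mathbb C^2)^i\bigr)\in A^{2i}(N\wr S_i),\qquad \epsilon_j=c_j(\theta^q\wr S_j)\in A^j(D\wr S_j).$$

Over $\mathbb F_{q^2}$, the group $N\wr S_i\subset\Gamma_i$ acts on $k^{2i}$ by monomial matrices, which $\beta$ carries to those of $(\mathbb C^2)^i$. So $(\mathbb C^2)^i$ and $\rho$ have the same character on a Sylow $2$-subgroup. By (d), $e_i$ is the restriction of $c_{2i}(\rho)\in A^*(\Gamma_i)$.

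We also note that transfers of undetected classes are undetected, by the double coset formula.

**5.2. Lemma.** *For $j>0$, the transfer of $\epsilon_j$ to $N\wr S_j$ is undetected, and its transfer to $\Gamma_1\wr S_j$ is zero.*

*Proof.* Let $F$ be $N$ or $\Gamma_1$. The representation $M=\mathrm{Ind}_D^F\theta^q$ is a sum of lines indexed by $F/D$. Let $\lambda$ be their tensor product, a character of $F$, and let $\nu:M\to\lambda$ be the product of the coordinates.

The zero scheme of $(\nu,\dots,\nu)$ in $M^j$ is reduced of codimension $j$. It is the union of the translates of a linear subspace with stabilizer $D\wr S_j$ and normal representation $\theta^q\wr S_j$. Computing its class in two ways gives
$$\mathrm{tr}(\epsilon_j)=c_j(\lambda\wr S_j).$$

The character $\lambda$ is trivial on involutions. Indeed, $-1$ acts by $(-1)^{[F:D]}=1$. Any other involution lies in no conjugate of $D$, so it exchanges the lines in pairs. Every elementary abelian subgroup of $F\wr S_j$ therefore fixes a nonzero vector of $\lambda\wr S_j$, and $c_j(\lambda\wr S_j)$ vanishes on it.

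If $F=\Gamma_1$, then $\lambda$ factors through the determinant. It is trivial on $\mathrm{diag}(1,-1)$ and $(q-1)/2$ is odd, so $\lambda$ has odd order. A Sylow $2$-subgroup of $F\wr S_j$ then fixes a nonzero vector, and the class is zero by (d). ∎

**5.3. Proposition.** *Let $Q$ be of wreath type and $H=Q\times(N\wr S_m)$. Every undetected $x\in A^d(H)$ has zero transfer to $Q\times\Gamma_m$.*

*Proof.* We use induction on $m+d$. The case $m=0$ is 2.4, so let $m>0$. Call a class *negligible* if it is undetected and has zero transfer.

For $i+j+t=m$, let $V_{ij}\subset V=(\mathbb C^2)^m$ consist of the tuples with $i$ zero vectors, $j$ vectors having one nonzero coordinate, and $t$ having two. Consider the subspace and the point
$$W=0^i\times(\mathbb C\times0)^j\times(\mathbb C^2)^t,\qquad v=\bigl(0^i,(1,0)^j,(1,1)^t\bigr).$$
Their stabilizers are respectively
$$L=Q\times(N\wr S_i)\times(D\wr S_j)\times(N\wr S_t),\qquad H_{ij}=Q\times(N\wr S_i)\times S_j\times(S_2\wr S_t),$$
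and $L=D^{j+t}\rtimes H_{ij}$.

The group $D^{j+t}$ acts freely on $W\cap V_{ij}$. The maps $z\mapsto z^{q^2-1}$ and $(z,w)\mapsto(z^q/w,w^q/z)$ identify the quotient with the open torus of a permutation representation of $H_{ij}$. As in 2.3, restriction to $v$ gives $A^*_H(V_{ij})=A^*(H_{ij})$.

Take the strata in order of increasing codimension $2i+j$. Suppose that $x$ vanishes on the union $U$ of those preceding $V_{ij}$. Then $x=\iota_*y$ on $U\cup V_{ij}$, with $y\in A^*(H_{ij})$. Pull $y$ back along $L\to H_{ij}$ and put
$$x'=\mathrm{tr}_L^H(e_i\epsilon_jy).$$
This is the pushforward of $y$ along the finite map $H\times_LW\to V$, which over $U\cup V_{ij}$ is the inclusion of $V_{ij}$. So $x-x'$ vanishes on $U\cup V_{ij}$. It suffices to show that $x'$ is negligible, for we may then replace $x$ by $x-x'$ and pass to the next stratum.

If $j>0$, enlarge the factor $D\wr S_j$ of $L$ to $N\wr S_j$ or to $\Gamma_1\wr S_j$. The class $e_iy$ extends to both groups, since it involves this factor only through $S_j$. The projection formula and 5.2 show that $x'$ is negligible.

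If $j=0$, restriction to $v$ gives $x|_{H_{i0}}=e_iy$. By 2.2, applied to $-1\in N\wr S_i$, the class $y$ is undetected, and hence so is $x'$. By induction, $y$ has zero transfer to $Q\times\Gamma_i\times(S_2\wr S_t)$. Since $e_i$ extends to $\Gamma_i$, the class $e_iy$ has zero transfer from $L$ to $Q\times\Gamma_i\times(N\wr S_t)$. So again $x'$ is negligible. ∎

**5.4. Theorem.** *Theorems 3.4 and 4.5 hold for every prime $l\ne p$.*

*Proof.* We need only the first assertion of 3.2, for $l=2$ and $q\equiv3\bmod4$. Write $n=2m+e$ with $e\in\{0,1\}$, and put $H=\{\pm1\}^e\times(N\wr S_m)$. We have $v(q^i-1)=1$ for $i$ odd, and $v(q^{2i}-1)=v(q^2-1)+v(i)$. It follows that $H$ has odd index in $GL(n,k)$.

An undetected class of $GL(n,k)$ is therefore the transfer of its restriction to $H$. This transfer passes through $\{\pm1\}^e\times\Gamma_m$, where it vanishes by 5.3. ∎
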